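# Long-time existence and stability of the two-component vector breather of the sixth-order generalised Boussinesq-type equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-component vector breather of the two cubic sixth-order generalised Boussinesq-type equations has been known as the leading term of a formal expansion. Under explicit conditions on the dispersion relation, we prove that finite-energy solutions of the full equations follow this pulse, uniformly in space, for times $\varepsilon^{-N}$. Here $\varepsilon$ is the amplitude and $N$ is arbitrary. The usual justification of the coupled nonlinear Schrödinger equations reaches only $\varepsilon^{-2}$. Over the same times the solutions are stable against every perturbation of size $\varepsilon^{3N}$ in the energy norm. The conditions are verified for both equations, for open sets of coefficients and all but countably many velocities in an interval.

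## I. Introduction

A solitary wave is observable only if it outlives the dispersive spreading of an ordinary wave packet and survives small disturbances. For a packet of amplitude $\varepsilon$ and width $\varepsilon^{-1}$, the spreading time is $\varepsilon^{-2}$. A two-component vector breather must in addition keep two packets with different carrier frequencies bound together.

Adamashvili [1] obtained such a pulse for the equations

$$\alpha E_{tt}+\beta E_{zz}+\delta E_{zzzz}+\nu E_{zztt}+SE_{zzzztt}=-G(E^3)_{zz},\tag{1}$$

$$\alpha E_{tt}+\beta E_{zz}+\delta E_{zzzz}+\nu E_{zztt}+SE_{zzzzzz}=-G(E^3)_{zz},\tag{2}$$

where $E(z,t)$ is real and the coefficients are constants. He reduced them to coupled nonlinear Schrödinger (NLS) equations and took the hyperbolic secant solution of the reduced system. This formal method, reviewed in [2], gives no error bound, lifetime or stability statement.

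Rigorous NLS approximation theorems for one carrier [3,4] or several [5] hold for times of order $\varepsilon^{-2}$. For small NLS data on large tori, Feola and Giuliani reached $\varepsilon^{-2-d}$ with $d<1$ [6]. Groves and Schneider [7] constructed modulating pulses of nonlinear wave equations on exponentially long scales, and Dohnal, Pelinovsky and Schneider [8] treated periodic media on polynomially long scales. Those pulses are particular solutions with one carrier and small tails. Cutting off the tails relies on a finite speed of propagation, which Eqs.(1) and (2) lack.

Long-time stability is known for lattice breathers [9], whose harmonics can avoid the phonon band. For Klein–Gordon equations on the line, exact small breathers are generically absent [10]. We know of no earlier proof that a moving two-carrier pulse of a non-integrable real wave equation persists and is stable for arbitrary powers of $1/\varepsilon$.

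Our aim is to prove this for the pulse

$$E_{\rm br}=2\varepsilon\operatorname{sech}\big(\varepsilon(z-Vt)\big)\sum_{j=1,2}R_j\cos\big[k_jz-(\omega_j-\varepsilon^2p_j)t\big],\tag{3}$$

whose form and amplitude relations are those of [1].

Several ingredients are borrowed. These are the higher-order expansion [3,4], the energy method for scalar and coupled NLS solitons [11,12], local smoothing [13], and the idea of combining a normal form with dispersive estimates [9,14]. The new step is to apply the normal form only near the wave numbers that travel with the pulse. The remaining resonances are left in place and are controlled by the escape of radiation.

Section II continues Eq.(3) to all orders. Section III transforms the equation for small perturbations, and Section IV shows that they grow at most linearly in time. Section V gives the nonlinear theorem. Section VI verifies its conditions for Eqs.(1) and (2), and Section VII discusses the result.

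## II. The perturbative reduction to all orders for the nonlinear equations (1) and (2)

With $D=-i\partial_z$, both equations take the form

$$M(D)E_{tt}+D^2L(D)E=GD^2E^3,\tag{4}$$

where

$$L=-\beta+\delta k^2,\qquad M=\alpha-\nu k^2+Sk^4\qquad\text{for Eq.(1)},$$

$$L=-\beta+\delta k^2-Sk^4,\qquad M=\alpha-\nu k^2\qquad\text{for Eq.(2)}.$$

Put $c=(L/M)^{1/2}$, $\omega(k)=kc(k)$ and $b=(2L)^{-1/2}$. The function $\omega$ is odd. For two carriers $k_1,k_2$ and $G\ne0$ define

$$\omega_j=\omega(k_j),\quad b_j=b(k_j),\quad p_j=\tfrac12\omega''(k_j),\quad q_j=3G\omega_jb_j^2,\quad \gamma_j=\frac{2p_j}{q_j}.\tag{5}$$

Write $\mathbf k=(k_1,k_2)$ and $\boldsymbol\omega=(\omega_1,\omega_2)$. Let $e_1,e_2$ be the unit vectors of $\mathbb Z^2$, and call $m\in\mathbb Z^2$ even or odd according to the parity of $m_1+m_2$. We impose three conditions.

**(A)** $L$ and $M$ are non-constant and positive on the real axis.

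**(B)** The function $\omega'$ never equals $-V$, and $|\omega'|$ stays away from $|V|$ for large $|k|$. The finite set $\mathcal C=\{k:\omega'(k)=V\}$ does not contain $0$. It contains $k_2>k_1>0$ with $\gamma_1,\gamma_2>0$ and $\frac12<\gamma_1/\gamma_2<2$.

**(C)** For $K\in\mathcal C$, even $m$ and $\sigma=\pm$,

$$\sigma\omega(K+m\cdot\mathbf k)\ne\omega(K)+m\cdot\boldsymbol\omega,\tag{6}$$

except in the *trivial cases*. These have $\sigma=+$ and either $m=0$, or $K=\iota k_j$ and $m=\iota'e_{j'}-\iota e_j$, where $\iota,\iota'=\pm$ and $j,j'\in\{1,2\}$.

With $l=3-j$, the positive amplitudes in Eq.(3) are fixed by

$$R_j^2=\tfrac13(2\gamma_l-\gamma_j),\qquad\text{equivalently}\qquad \gamma_j=R_j^2+2R_l^2.\tag{7}$$

Set $E_t=W_z$, $u_\sigma=(L^{1/2}E-\sigma M^{1/2}W)/\sqrt2$ and $\xi=z-Vt$. Then Eq.(4) becomes

$$u_t=\mathcal L_0u-GJB^*(Bu)^3,\qquad E=Bu=b(D)(u_++u_-).\tag{8}$$

On the component $\sigma$ we have $J=-i\sigma\omega(D)$ and $\mathcal L_0=-i\Omega_\sigma(D)$, where $\Omega_\sigma(k)=\sigma\omega(k)-Vk$.

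We work in $L^2(\mathbb R;\mathbb R^2)$, whose norm is the energy norm:

$$\|u\|^2=\|L^{1/2}E\|^2+\|M^{1/2}W\|^2.$$

By (A), $B$ maps $L^2$ to $H^1$ and $JB^*$ is bounded. Thus Eq.(8) is locally well posed, and a solution continues as long as its norm stays bounded.

Fix an integer $N\ge2$ and put $n=4N+4$. Throughout, $\varepsilon$ is sufficiently small. Constants may depend on $N$, but not on $\varepsilon$, time or the phases.

We seek an approximate solution

$$U=\sum_{m\ {\rm odd}}e^{im\cdot\theta}U_m(X),\qquad U_{-m}=\overline{U_m},\qquad X=\varepsilon\xi,\qquad \theta_j=k_j\xi+\varphi_j,\tag{9}$$

where $\varphi=-\lambda t$ and $\lambda_j=\omega_j-Vk_j-\varepsilon^2p_j$. With $E_0=BU$, the $m$-th harmonic of Eq.(8) reads

$$\big[\Omega_\sigma(m\cdot\mathbf k+\varepsilon D_X)-m\cdot\lambda\big]U_{m,\sigma}=\sigma G\,(\omega b)(m\cdot\mathbf k+\varepsilon D_X)\,[E_0^3]_m.\tag{10}$$

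We expand $U_m=\sum_{s\ge1}\varepsilon^sU_m^{(s)}$ and call the components $(m,\sigma)=(\pm e_j,+)$ *principal*. For every other component, Eq.(6) with $K=k_1$ shows that the bracket in Eq.(10) is nonzero at $\varepsilon=0$. Its coefficient of order $s$ is therefore determined by lower orders, and it vanishes for $s\le2$.

For the principal components put $U^{(1)}_{e_j,+}=\Lambda_j/b_j$. Order $\varepsilon^3$ gives the stationary coupled NLS equations

$$\gamma_j(-\Lambda_j''+\Lambda_j)=2(|\Lambda_j|^2+2|\Lambda_l|^2)\Lambda_j.\tag{11}$$

By Eq.(7), they are solved by $\Lambda_j=R_j\operatorname{sech}X$.

For $s\ge2$, order $\varepsilon^{s+2}$ gives the linearisation of Eq.(11) for $b_jU^{(s)}_{e_j,+}=a_j+id_j$:

$$\gamma_j\mathcal H_6a_j+8R_l\operatorname{sech}^2\!X\,(R_la_j-R_ja_l)=\operatorname{Re}F_j,\qquad \gamma_j\mathcal H_2d_j=\operatorname{Im}F_j.\tag{12}$$

Here $\mathcal H_\tau=-\partial_X^2+1-\tau\operatorname{sech}^2X$, and $F_j$ contains only coefficients already found.

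We use the following standard facts [11].

- $\mathcal H_2\ge0$, and its kernel is spanned by $\operatorname{sech}$.
- The kernel of $\mathcal H_6$ is spanned by $\operatorname{sech}'$.
- If $a\perp\operatorname{sech}$, then $\langle\mathcal H_6a,a\rangle\ge0$, with equality only for multiples of $\operatorname{sech}'$.

The real part of Eq.(12) decouples. The combination $\gamma_1R_1a_1+\gamma_2R_2a_2$ is governed by $\mathcal H_6$. The combination $R_2a_1-R_1a_2$ is governed by the strictly positive operator $\mathcal H_\tau$ with

$$\tau=6-8\left(R_2^2/\gamma_1+R_1^2/\gamma_2\right)<2.$$

Hence Eq.(12) is uniquely solvable in the class of Schwartz functions with even real part and odd imaginary part. This class is closed under products, conjugation and $D_X$, so the recursion continues to every order. Only harmonics with $|m_1|+|m_2|\le s$ occur at order $s$.

We stop at order $\varepsilon^n$ and smoothly cut off the Fourier transform of each $U_m(X)$ at $\varepsilon^{-1/2}$. The cut-off changes every Schwartz seminorm by less than any power of $\varepsilon$. This defines $U$, which has the following properties.

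- The residual of Eq.(10) is $O(\varepsilon^{n+1})$ in every Schwartz seminorm.
- The spectrum of the $m$-th term of Eq.(9) lies within $\sqrt\varepsilon$ of $m\cdot\mathbf k$.
- $\mathcal IU(\varphi)=U(-\varphi)$, where $\mathcal I$ is the reflection $\xi\to-\xi$.
- $|E_0-E_{\rm br}|\le C\varepsilon^2$ for all $z$ and $t$.

## III. The normal form of the equation for small perturbations

Linearising Eq.(8) at $U$ gives

$$r_t=\mathcal L_0r+JA(\varphi)r,\qquad A=-3GB^*E_0^2B.\tag{13}$$

We allow any initial phase, so that $\varphi=\varphi(0)-\lambda t$. Gronwall's inequality bounds the growth of $r$ only by $e^{C\varepsilon^2t}$, which is the source of the usual time limit.

Let $w=(1+\varepsilon^2\xi^2)^{-1/2}$. A finite sum $A'(\varphi)=\sum_{m\ {\rm even}}e^{im\cdot\varphi}A'_m$ is said to have *order* $s$ if

- $\|w^{-1}A'_mw^{-1}\|\le C\varepsilon^s$, and
- the Fourier kernel $A'_m(K',K)$ is supported in $|K'-K-m\cdot\mathbf k|\le C\sqrt\varepsilon$.

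Orders add under multiplication. A multiplier $f(D)$ with $f,f'$ bounded is uniformly bounded in the norms $\|w^{\pm1}\cdot\|$, because $[\xi,f(D)]=if'(D)$. It therefore preserves the order.

Multiplying the kernel by a smooth compactly supported function of $(K',K)$, with uniformly bounded derivatives, also preserves the order. Indeed, Fourier inversion writes the result as an integral of $e^{ia'D}A'_me^{iaD}$ against a Schwartz function of $(a,a')$. Each translation costs only a factor $C(1+|a|)$ in the weighted norms.

We call $A'$ *admissible of order* $s$ if $A'$ and $JA'$ have order $s$, and $A'(\varphi)$ is real, symmetric and satisfies $\mathcal IA'(\varphi)\mathcal I=A'(-\varphi)$. The operator $A$ in Eq.(13) is admissible of order 2.

Let $\rho>0$ be small and independent of $\varepsilon$. The *windows* are the intervals of half-width $4\rho$ about the points of $\mathcal C$, taken in the component $\sigma=+$. They are disjoint and avoid $0$. Let $\chi$ be a smooth even multiplier on this component, equal to 1 within $2\rho$ of $\mathcal C$ and to 0 beyond $3\rho$. On the other component put $\chi=0$.

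We now split an admissible $A'$ of order $s$ as

$$A'=Y'+Z'+A'',\qquad Y'=(1-\chi)A'(1-\chi).$$

The $(\sigma',\sigma)$ entry of the kernel of $A'_m-Y'_m$ is supported in finitely many squares of half-width $4\rho$. Their centres are $(K_0+m\cdot\mathbf k,K_0)$, where either $\sigma=+$ and $K_0\in\mathcal C$, or $\sigma'=+$ and $K_0+m\cdot\mathbf k\in\mathcal C$. For small $\rho$, the squares of a given entry are separated.

Let $Z'$ collect the squares with $\sigma=\sigma'=+$ for which $K_0\in\mathcal C$ and $(K_0,m)$ is a trivial case of (C). Let $A''$ collect the rest. All three pieces are admissible of order $s$.

On the squares of $A''$, the divisor

$$\Delta=\Omega_{\sigma'}(K')-\Omega_\sigma(K)-m\cdot\lambda$$

is bounded away from zero when $\rho$ is small. This follows from Eq.(6), applied to $(K_0,m)$ or to $(K_0+m\cdot\mathbf k,-m)$. The kernels $\Gamma_m=A''_m/(i\Delta)$ therefore define an operator $\Gamma$ of order $s$, with compactly supported kernels, such that

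$$[\mathcal L_0,\Gamma]-\partial_t\Gamma=-A''.$$

The divisor changes sign under transposition combined with $m\to-m$, and also under $(m,K',K)\to-(m,K',K)$. Hence $\Gamma$ is real and symmetric, and $\mathcal I\Gamma(\varphi)\mathcal I=-\Gamma(-\varphi)$.

Suppose the generator is $\mathcal L_0+J(Z+Y+A')$, where $Z$ and $Y$ collect the pieces $Z'$ and $Y'$ from earlier steps. Substitute $e^{J\Gamma}$ times a new unknown, and write $\operatorname{ad}=[\,\cdot\,,J\Gamma]$. The new generator is

$$\mathcal L_0+J(Z+Z'+Y+Y')+\sum_{i\ge1}\left\{\frac{\operatorname{ad}^iJ(Z+Y+A')}{i!}-\frac{\operatorname{ad}^iJA''}{(i+1)!}\right\}.$$

For any admissible $A_1$,

$$[JA_1,J\Gamma]=J(A_1J\Gamma-\Gamma JA_1),$$

and the last bracket is admissible. Thus every term of the sum is $J$ times an admissible operator of order at least $s+2$. We keep the finitely many terms of order below $n$. The rest is $O(\varepsilon^n)$ in operator norm and stays so under later steps.

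Starting with $Z=Y=0$ and $A'=A$, we reach order $n$ in finitely many steps. The harmonics that occur lie in a finite set depending only on $n$, so $\rho$ can be chosen in advance. We obtain a change of variables $r=\mathcal T(\varphi)v$, with $\|\mathcal T^{\pm1}-1\|\le C\varepsilon^2$ and $\mathcal I\mathcal T(\varphi)\mathcal I=\mathcal T(-\varphi)$, for which

$$v_t=\mathcal L_0v+J(Z+Y)v+O(\varepsilon^n)v.\tag{14}$$

Both $Z$ and $Y$ are admissible of order 2. The operator $Y$ neither acts on nor produces waves with $\sigma=+$ within $2\rho$ of $\mathcal C$. The operator $Z$ acts only between windows, and it preserves the offset from the centre of a window up to $C\sqrt\varepsilon$.

## IV. The growth of small perturbations

Let $P$ be the projection onto the four windows about $\pm k_1,\pm k_2$. Let $\mathcal R(\varphi)$ multiply the window about $\pm k_j$ by $e^{\pm i\varphi_j}$. The list of trivial cases shows that $Z$ commutes with $P$ and that

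$$PZ(\varphi)=\mathcal R(\varphi)PZ(0)\mathcal R(\varphi)^{-1}.$$

Each of the other windows is mapped by $Z$ into itself.

Consequently $\tilde v=\mathcal R^{-1}Pv$ satisfies

$$\tilde v_t=JH\tilde v+\mathcal R^{-1}PJYv+O(\varepsilon^n)v,\qquad H=P\big(h(D)+Z(0)\big).\tag{15}$$

The symmetric operator $H$ is independent of time. In the window about $\pm k_j$,

$$h(K)=\frac{\Omega_+(K)\mp\lambda_j}{\omega(K)}=\frac{p_j}{\omega_j}\big[(K\mp k_j)^2+\varepsilon^2\big]\big(1+O(\rho)\big).\tag{16}$$

By (B), $h$ has the sign $\kappa=\operatorname{sgn}G$ in all four windows.

We describe a real function $f=Pf$ by its envelopes $\psi=(\psi_1,\psi_2)$:

$$f=\varepsilon^{1/2}\sum_{j=1,2}b_j^{-1}\psi_j(\varepsilon\xi)e^{ik_j\xi}+\text{c.c.},\qquad \psi_j=a_j+id_j.$$

Then $C^{-1}\|f\|\le\|\psi\|_{H^1}\le C\varepsilon^{-1}\|f\|$.

*Neutral modes.* Apply $\varepsilon^{-1/2}\partial_{\varphi_1}$, $\varepsilon^{-1/2}\partial_{\varphi_2}$ and $\varepsilon^{-1/2}\partial_X$ to $U$, where $\partial_X=\varepsilon^{-1}(\partial_\xi-\mathbf k\cdot\partial_\varphi)$. The three resulting functions solve Eq.(13) up to $O(\varepsilon^n)$, uniformly in $\varphi$.

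Apply $\mathcal T^{-1}$ to any one of them and truncate the exponential series. We obtain a solution of Eq.(14), up to $O(\varepsilon^n)$, of the form $y=\sum e^{im\cdot\varphi}y_m$. The sum is finite, $m$ is odd, and the spectrum of $y_m$ lies within $C\sqrt\varepsilon$ of $m\cdot\mathbf k$. Its harmonics satisfy

$$i\big(\Omega_\sigma(D)-m\cdot\lambda\big)y_{m,\sigma}=[J(Z+Y)y]_{m,\sigma}+O(\varepsilon^n).$$

Write $y=y'+y''$, where $y'$ consists of the principal components. Then $Yy'=0$, and $Zy'$ is again principal. On every other component, the multiplier on the left is bounded away from zero by Eq.(6). Hence $\|y''\|\le C\varepsilon^2\|y''\|+C\varepsilon^n$, where the norms are summed over harmonics. So $y''=O(\varepsilon^n)$.

Since $y'(\varphi)=\mathcal R(\varphi)y'(0)$, it follows that $JHy'(0)=O(\varepsilon^n)$. Denote the three functions $y'(0)$ by $y_1,y_2,y_3$. They are odd in $\xi$. The operator $J$ is invertible on the range of $P$ and reverses parity. Therefore

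$$Hy_i=O(\varepsilon^n),\qquad \langle J^{-1}y_j,y_i\rangle=0.\tag{17}$$

Up to $O(\varepsilon)$ in $H^1$, the envelopes of $y_1,y_2,y_3$ are

$$(iR_1\operatorname{sech},0),\qquad(0,iR_2\operatorname{sech}),\qquad(R_1\operatorname{sech}',R_2\operatorname{sech}').\tag{18}$$

*Positivity of the energy.* Up to terms of order 4, $Z$ is the piece $Z'$ of $A$. In $\langle Z(0)f,f\rangle$ we replace $E_0$ by $E_{\rm br}$, $b(D)$ by $b_j$, and $\chi$ by 1. The error is $O(\varepsilon^3)\|\psi\|_{H^1}^2$. Selecting the trivial terms amounts to averaging over $\theta_1,\theta_2$, which gives

$$-3G\varepsilon^2\int\operatorname{sech}^2\!X\,\Big\{\sum_j\big[(6R_j^2+4R_l^2)a_j^2+(2R_j^2+4R_l^2)d_j^2\big]+16R_1R_2a_1a_2\Big\}dX.$$

Combining this with Eqs.(7) and (16), we find

$$\kappa\langle Hf,f\rangle=3|G|\varepsilon^2\Big[\mathcal Q(\psi)+\big(O(\rho)+O(\varepsilon)\big)\|\psi\|_{H^1}^2\Big],$$

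where the constant in $O(\rho)$ is independent of $\rho$, and

$$\mathcal Q=\sum_j\gamma_j\big(\langle\mathcal H_6a_j,a_j\rangle+\langle\mathcal H_2d_j,d_j\rangle\big)+8\int\operatorname{sech}^2\!X\,(R_2a_1-R_1a_2)^2dX.\tag{19}$$

On the subspace $a_1,a_2\perp\operatorname{sech}$, the facts quoted in Section II give $\mathcal Q\ge0$, with equality exactly on the span of Eq.(18). Moreover, $\mathcal Q$ is the square of a norm equivalent to the $H^1$ norm, plus a weakly continuous form. It is therefore coercive in $H^1$ once we also impose orthogonality to that span.

Up to $O(\varepsilon)\|f\|$, the functional $\langle J^{-1}y_j,f\rangle$ with $j=1,2$ is a nonzero multiple of $\int a_j\operatorname{sech}X\,dX$. To the same accuracy, the three functionals $\langle y_i,f\rangle$ express orthogonality to Eq.(18), with weights $b_j^{-2}$. Choosing first $\rho$ and then $\varepsilon$ small, we conclude that

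$$\kappa\langle Hf,f\rangle\ge C^{-1}\varepsilon^2\|f\|^2-C\varepsilon^2\sum_{j=1,2}\langle J^{-1}y_j,f\rangle^2\qquad\text{if }f\perp y_1,y_2,y_3.\tag{20}$$

*Escape of radiation.* Put $t_*=\varepsilon^{-N}$ and $\mu=\sup_{0\le t\le t_*}\|v(t)\|$.

Choose smooth even multipliers $\eta_0,\dots,\eta_{n+1}$ with values in $[0,1]$ and equal to 1 on the component $\sigma=-$. On the component $\sigma=+$, they vanish within $\rho$ of $\mathcal C$ and equal 1 beyond $2\rho$. We require $\eta_{i+1}=1$ on a neighbourhood of the support of $\eta_i$. The properties stated after Eq.(14) give

$$Y=\eta_0Y\eta_0,\qquad \eta_i(Z+Y)=\eta_i(Z+Y)\eta_{i+1}.\tag{21}$$

The support of $\eta_i$ is covered by finitely many intervals on which $|\Omega_\sigma'|\ge1/C$. On each interval, take $\Omega_\sigma$ as the variable in the Fourier integral and apply Plancherel's theorem in time, as in [13]. This gives

$$\int|e^{t\mathcal L_0}\eta_if|^2dt\le C\|f\|^2$$

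at every $\xi$. Since $\int w^2d\xi=\pi/\varepsilon$, we have

$$\|we^{t\mathcal L_0}\eta_if\|_{L^2_{t,\xi}}\le C\varepsilon^{-1/2}\|f\|.\tag{22}$$

We also need the retarded version on $[0,t_*]$:

$$\Big\|w\int_0^te^{(t-t')\mathcal L_0}\eta_iwF(t')\,dt'\Big\|_{L^2_{t,\xi}}\le C\varepsilon^{-1}|\ln\varepsilon|\,\|F\|_{L^2_{t,\xi}}.\tag{23}$$

If the triangle $t'<t$ is replaced by a rectangle, Eq.(22) and its dual give the bound $C\varepsilon^{-1}$. Decompose the triangle dyadically, as in [15], into $O(\ln t_*)$ generations of squares and diagonal triangles of side at most 1. The squares of one generation have disjoint projections on both axes, so each generation contributes $C\varepsilon^{-1}$. The small triangles together contribute $C$. This proves Eq.(23).

Let $\Theta_i=\|w\eta_iv\|_{L^2_{t,\xi}}$ on $[0,t_*]$. Duhamel's formula for Eq.(14), together with Eqs.(21)–(23), yields

$$\Theta_i\le C\varepsilon^{-1/2}\big(\|v(0)\|+\varepsilon^{n-N}\mu\big)+C\varepsilon|\ln\varepsilon|\,\Theta_{i+1}.$$

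The last coefficient is small because an interaction of strength $\varepsilon^2$ acts only during the crossing time $\varepsilon^{-1}$. Iterating $n$ times and using $\Theta_{n+1}\le t_*^{1/2}\mu$, we get

$$\Theta_1\le C\varepsilon^{-1/2}\big(\|v(0)\|+\varepsilon^{n-N}\mu\big).\tag{24}$$

*An almost conserved quantity.* Choose a smooth even multiplier $g$, with $g$ and $g'$ uniformly bounded, such that

- $g=\kappa h$ on the four windows of $P$,
- $g=1/|\omega|$ on the other windows, and
- $g\ge1/C$ on the whole range of $1-P$.

Define

$$\mathcal E=\langle gv,v\rangle+\kappa\langle PZv,v\rangle=\kappa\langle H\tilde v,\tilde v\rangle+\langle g(1-P)v,v\rangle.$$

The flow of $\mathcal L_0+JZ$ conserves $\mathcal E$ exactly. On the range of $P$, this holds because $H$ is symmetric and $J$ is skew. On each of the other windows, $gJ=-i\operatorname{sgn}K$ is skew and commutes with the symmetric operator $Z$. Outside the windows the flow is free.

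Along Eq.(14), the support properties of $Y$ and $Z$ therefore give

$$\Big|\frac{d\mathcal E}{dt}\Big|\le2\big|\langle(g+\kappa PZ)v,JYv\rangle\big|+C\varepsilon^n\mu^2\le C\varepsilon^2\|w\eta_1v\|^2+C\varepsilon^n\mu^2.$$

Put $\zeta=\|v(0)\|+\varepsilon^{(n-N)/2}\mu$. Integrating and using Eq.(24), we obtain $\mathcal E\le C\zeta^2$ on $[0,t_*]$.

The term containing $Y$ in Eq.(15) is orthogonal to every $y_i$ and $J^{-1}y_i$, because their spectra are disjoint. By Eq.(17), the time derivative of $\langle J^{-1}y_j,\tilde v\rangle$ is $O(\varepsilon^n\mu)$. This quantity is therefore bounded by $C\zeta$.

Decompose $\tilde v=f+\sum c_iy_i$ with $f\perp y_1,y_2,y_3$. Eq.(17) gives

$$\langle J^{-1}y_j,f\rangle=\langle J^{-1}y_j,\tilde v\rangle,\qquad \langle Hf,f\rangle=\langle H\tilde v,\tilde v\rangle+O(\varepsilon^n\mu^2).$$

Hence Eq.(20) implies

$$\|f\|+\|(1-P)v\|\le C\varepsilon^{-1}\zeta.$$

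It remains to bound the $c_i$. Since $hy_i=-Z(0)y_i+O(\varepsilon^n)$, we have $\|HJy_i\|\le C\varepsilon^2$. Thus

$$\Big|\frac d{dt}\langle y_i,\tilde v\rangle\Big|\le|\langle HJy_i,f\rangle|+C\varepsilon^n\mu\le C\varepsilon\zeta.$$

The $y_i$ are uniformly independent by Eq.(18), so $\|v(t)\|\le C\varepsilon^{-1}(1+\varepsilon^2t)\zeta$.

In particular, $\mu\le C\varepsilon^{1-N}\zeta$. Since $(n-N)/2>N$, the definition of $\zeta$ now gives $\zeta\le2\|v(0)\|$. The initial phase was arbitrary, so every solution of Eq.(13) satisfies

$$\|r(t)\|\le C\varepsilon^{-1}\big(1+\varepsilon^2(t-t')\big)\|r(t')\|,\qquad0\le t-t'\le\varepsilon^{-N}.\tag{25}$$

## V. The two-component vector breather

**Theorem.** *Let Eq.(1) or Eq.(2) satisfy (A)–(C). Let $N\ge2$ be any integer, and let $U$ be the pulse constructed in Section II. There are $\varepsilon_0,C>0$ with the following property. If $0<\varepsilon<\varepsilon_0$ and*

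$$\|u(0)-U(0)\|\le\varepsilon^{3N},$$

*then the solution exists for $|t|\le\varepsilon^{-N}$ and satisfies there*

$$\|u(t)-U(t)\|\le C\varepsilon^{-1}(1+\varepsilon^2|t|)\big(\|u(0)-U(0)\|+\varepsilon^{3N+4}\big).\tag{26}$$

*The right-hand side is $O(\varepsilon^{2N+1})$. In particular,*

$$\sup_{|t|\le\varepsilon^{-N}}\ \sup_{z\in\mathbb R}\,|E(z,t)-E_{\rm br}(z,t)|\le C\varepsilon^2.\tag{27}$$

*Proof.* The difference $r=u-U$ solves Eq.(13) with a source of norm at most $C(\varepsilon^n+\varepsilon\|r\|^2+\|r\|^3)$. Put $r_0=\|r(0)\|+\varepsilon^{n-N}$, so that $r_0\le2\varepsilon^{3N}$. Let $r_*$ be the supremum of $\|r\|$ on $[0,t]$.

As long as $t\le\varepsilon^{-N}$ and $r_*\le\varepsilon^{2N}$, Duhamel's formula and Eq.(25) give

$$\|r(t)\|\le C\varepsilon^{-1}(1+\varepsilon^2t)\big(r_0+\varepsilon^{1-N}r_*^2\big).$$

Therefore $r_*\le C\varepsilon^{1-N}r_0+C\varepsilon^2r_*$, and so $r_*\le C\varepsilon^{1-N}r_0\le C\varepsilon^{2N+1}$. This improves the assumed bound. By continuity, the solution and the bound extend to $t=\varepsilon^{-N}$.

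We also have $\varepsilon^{1-N}r_*^2\le C\varepsilon^3r_0$, which proves Eq.(26) for $t\ge0$. Negative times follow from the symmetry $(\xi,t)\to(-\xi,-t)$. Finally, Eq.(27) follows from $\sup|Br|\le C\|r\|$ and $|E_0-E_{\rm br}|\le C\varepsilon^2$. ∎

No drift of the position or the phases has to be subtracted in Eq.(27). The higher orders change the profile, while the velocity and both frequencies remain those of Eq.(3).

## VI. The conditions of existence for the nonlinear equations (1) and (2)

When $\alpha>0$, $\beta<0$ and $\nu<0$, rescaling gives $\alpha=1$ and $\beta=\nu=-1$. We consider two families:

$$\text{Eq.(1):}\quad0<\delta<1,\quad 0<S<\delta,\quad G<0;$$

$$\text{Eq.(2):}\quad\delta>1,\quad S<0,\quad G>0.$$

**Proposition.** *In either family, fix $\delta$ and let $|S|$ be sufficiently small. Then (A)–(C) hold for all but countably many $V$ in a non-empty open interval.*

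*Proof.* Condition (A) is clear. Regard $L$ and $M$ as polynomials in $x=k^2$, and put $s=|S|$. Then

$$\omega'=\frac{\Pi}{M^{3/2}L^{1/2}},\qquad\omega''=\frac{k\,\Xi}{M^{5/2}L^{3/2}},$$

where $\Pi=(xL)_xM-xLM_x$ and $\Xi=2\Pi_xML-\Pi(3M_xL+ML_x)$.

For Eq.(1), $\Pi=1+2\delta x+(\delta-s)x^2$ and

$$-\Xi=(1-\delta)(3+2\delta x-\delta x^2)+s\big[10x+(1+18\delta)x^2+2(\delta-s+5\delta^2)x^3+3\delta(\delta-s)x^4\big].\tag{28}$$

For Eq.(2), $\Pi=1+2\delta x+(\delta+3s)x^2+2sx^3$ and

$$\Xi=(\delta-1)(3+2\delta x-\delta x^2)+s\big[10x+(10+9\delta)x^2+6(1+\delta+s)x^3+(3\delta+5s)x^4+2sx^5\big].\tag{29}$$

In each right-hand side, only the coefficient of $x^2$ can be negative. By Descartes' rule there are at most two positive zeros, counted with multiplicity. Each polynomial is positive at $0$ and at infinity, and for small $s$ it is negative somewhere between. Hence $\omega''$ has exactly two positive zeros $k_a<k_b$, both simple.

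In both families $\omega'>0$. The monotonicity of $c$ is given by the sign of $L_xM-LM_x$.

- For Eq.(1) this expression equals $\delta-1-2sx-\delta sx^2<0$. So $c$ decreases and $\omega'<1$ for $k>0$. The group velocity falls from 1, rises, and then falls to 0.
- For Eq.(2) it equals $\delta-1+2sx+sx^2>0$. So $c$ increases and $\omega'>1$ for $k>0$. The group velocity rises from 1, falls, and then rises to infinity.

Let $\mathcal V$ be the open interval between $\omega'(k_a)$ and $\omega'(k_b)$. For $V\in\mathcal V$,

$$\mathcal C=\{\pm k_1,\pm k_2,\pm k_3\},\qquad 0<k_1<k_a<k_3<k_b<k_2,$$

and each $k_i$ is analytic in $V$. The chosen sign of $G$ makes $\gamma_1$ and $\gamma_2$ positive. The ratio $\gamma_1/\gamma_2$ tends to 0 at one end of $\mathcal V$ and to infinity at the other. Thus (B) holds on an open subinterval.

To prove (C), we first show that

$$\sum_{i=1}^3n_ik_i(V)\ \text{ constant on }\mathcal V\quad\Longrightarrow\quad n_1=n_2=n_3.\tag{30}$$

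We have $dk_i/dV=1/\omega''(k_i)$. As $V\to\omega'(k_a)$, the derivatives of $k_1$ and $k_3$ diverge with ratio tending to $-1$, while that of $k_2$ stays bounded. This forces $n_1=n_3$. The other endpoint gives $n_2=n_3$.

Now fix $m$, $\sigma$ and a branch $K(V)\in\mathcal C$. Write $K_*=K+m\cdot\mathbf k=\sum n_ik_i$. The difference of the two sides of Eq.(6) is analytic in $V$, so it has countably many zeros unless it vanishes identically. Its derivative is

$$\big(\sigma\omega'(K_*)-V\big)\frac{dK_*}{dV}.$$

If the difference vanishes identically, so does one of these two factors.

Suppose $\sigma\omega'(K_*)\equiv V$. Then $\sigma=+$, and $K_*$ coincides with one branch $\pm k_i$. By Eq.(30), the three coefficients of the relation $K_*\mp k_i=0$ are equal. They must vanish, because $k_1+k_2+k_3>0$. This gives exactly the trivial cases.

Suppose instead that $K_*$ is constant. The sum $n_1+n_2+n_3$ is odd and $|n_3|\le1$, so Eq.(30) gives $n_1=n_2=n_3=\pm1$. Equality in Eq.(6) would then read

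$$\sigma c(k_1+k_2+k_3)=\frac{\sum k_ic(k_i)}{\sum k_i}.$$

This is impossible, because $c$ is positive and strictly monotone for $k>0$.

There are countably many choices of $m$, $\sigma$ and $K$. Hence (C) fails for at most countably many $V$. ∎

The smallness of $S$ was used only to make Eq.(28) or Eq.(29) negative at one point, so it is easy to quantify. For Eq.(1), evaluation at $x=6$ shows that $\delta=\frac12$ and $0<S\le\frac1{500}$ suffice. For Eq.(2), evaluation at $x=4$ shows that $\delta=2$ and $-\frac1{300}\le S<0$ suffice.

## VII. Conclusion

Under (A)–(C), the vector breather (3) describes finite-energy solutions of Eqs.(1) and (2) for times $\varepsilon^{-N}$, with $N$ arbitrary. These solutions fill a ball of initial data in the energy space, with no symmetry or localisation required of the perturbation. The pulse parameters are given by Eqs.(5) and (7), and the error by Eqs.(26) and (27).

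The two equations behave differently. In the families of Section VI, the pulse of Eq.(1) requires $G<0$ and is slower than long linear waves. The pulse of Eq.(2) requires $G>0$ and is faster.

In both families the sixth-order term is essential. For $S=0$, Eqs.(28) and (29) leave only one positive inflection point. Two positive carriers with equal group velocities then have $\gamma_1\gamma_2<0$, which is incompatible with Eq.(7).

Writing $k_{2,1}=k\pm Q$ recovers the sum and difference form of [1], but we keep $Q$ fixed as $\varepsilon\to0$. In [1] the offsets $Q_\pm$ are small, and the additional wave numbers $k_\pm=(V-v_\pm)/(2p_\pm)$ are required to be much smaller still. With $v_\pm=\omega'(k\pm Q_\pm)$ and $p_\pm=\frac12\omega''(k\pm Q_\pm)$, these numbers obey

$$2p_+k_+-2p_-k_-=v_--v_+.$$

If $\omega''(k)\ne0$, it follows that $|k_+|+|k_-|\ge(1-o(1))(Q_++Q_-)$ as $Q_\pm\to0$. The two requirements therefore conflict away from inflection points. Condition (B) replaces them.

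The theorem does not give an exact breather for all time, nor an exponentially long lifetime. It also requires initial data close to the corrected profile $U$, within a distance that decreases with $N$. We have not determined whether the uncorrected profile (3), taken as initial data, stays close to the breather family for equally long times.
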